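\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\underline{\lambda}}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bra}{\mathfrak{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dD}{\check{\Delta}}
\newcommand{\dP}{\check{P}}
\newcommand{\sCup}{\mathsf{Cup}}
\newcommand{\sCap}{\mathsf{Cap}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
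\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\wwr}{wwr}

\begin{document}

\begin{center}
{\Large\bf Triangular equivalences and type A knot homologies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of the theorem of Mackaay and Webster that the
knot homology built from tensor product algebras agrees with that of
Cautis, for framed links labeled by arbitrary representations of
$\fsl_n$.

The original proof constructs a skew Howe dual action out of
diagrammatic bimodules. We do without this action. Webster's braiding
functor and the Koszul dual of the Rickard complex have the same leading
term on every standard module. This forces them to agree up to an
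autoequivalence which fixes all simple modules, and the homology of a
link cannot detect such an autoequivalence.
\end{quote}
}
\bigskip

\section{Introduction}

Since Khovanov categorified the Jones polynomial \cite{Kho}, the
Reshetikhin--Turaev invariants of $\fsl_n$ have been lifted to homology
theories many times over. The constructions use:
\begin{itemize}
\item matrix factorizations (Khovanov--Rozansky \cite{KR}, Wu \cite{Wu},
  Yonezawa \cite{Yon});
\item foams (Mackaay--Sto\v{s}i\'c--Vaz \cite{MSV}, Queffelec--Rose \cite{QR});
\item coherent sheaves (Cautis--Kamnitzer \cite{CK});
\item category $\cO$ (Mazorchuk--Stroppel \cite{MS}, Sussan \cite{Sus});
\item tensor product algebras (Webster \cite{Web}); we write $\cK_n$ for
  this theory.
\end{itemize}
Cautis \cite{Cau} defined a theory $\cH_n$ whose only input is a
categorical action of $\fsl_\ell$ for large $\ell$. The first three
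constructions are instances of it. Mackaay and Webster \cite{MW} showed
that $\cK_n$ is one as well, and our purpose is to give a simpler proof
of their result.

\begin{itheorem}\label{thmA}
Let $\cL$ be an oriented framed link whose components are labeled by
irreducible representations of $\fsl_n$. For all $i,j$, we have
\[\cK_n^{\,i,\,j+\wwr(\cL)}(\cL)\cong \cH_n^{-i-j,\,j}(\cL).\]
Hence $\cK_n$ agrees with each of the theories above, up to grading and
mirror conventions, for the labels on which that theory is defined.
\end{itheorem}

Here $i$ is the homological degree, $j$ is the internal degree, and the
{\bf weighted writhe} $\wwr(\cL)$ is the sum over crossings of
$\pm|\la||\mu|/n$. The sign is that of the crossing, $\la$ and $\mu$ are
the labels of its strands, and
$|\omega_{p_1}+\cdots+\omega_{p_h}|=p_1+\cdots+p_h$.

The proof in \cite{MW} builds an action of $\fsl_\ell$ on the derived
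categories of Webster's algebras. This involves defining ladder
bimodules, resolving them, computing with $A_\infty$ structures and
Hochschild classes, and checking the relations of the 2-quantum group
with the help of Koszul duality for category $\cO$. We keep Koszul
duality and drop the other steps. In fact, we use the duality only as an
abstract equivalence, chosen separately for each sequence of labels. It
turns simple modules over Webster's algebra into projective modules in a
2-representation of $\fsl_\ell$, where Cautis's theory can be computed.
We compare Webster's braiding functors $\BB_\gamma$ with the Rickard
complexes $\sT_\gamma$ only on these objects.

\begin{itheorem}\label{thmB}
Let $\gamma$ be a positive braid labeled by fundamental representations.
If Koszul duality sends a simple module $L$ of weight zero to the
projective $\dP$, then it sends $\BB_\gamma L$ to $\sT_\gamma\dP$.
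\end{itheorem}

The reason is that both kinds of crossing act triangularly on standard
modules, with the same diagonal entries, and this determines their
effect on simple modules. Theorem \ref{thmB} is enough, because every
link is the plat closure of a positive braid and a row of cups is a
simple module. Other labels are reached by cabling and twisting. Our
argument does not recover the commuting $\fsl_\ell\times\fsl_n$-action
of \cite{MW}, which is of interest in its own right.

Several of our ideas have precedents. That Koszul duality exchanges the
functors occurring in the two theories is a theme of
\cite{RH,MOS,MS}, though we use none of the comparisons of functors
proved there. Lemma \ref{rigid} rests on the familiar fact that an
exceptional collection is determined by the filtration it generates
\cite{Bon}. It parallels the observation of Chuang and Rouquier that a
perverse equivalence is determined up to Morita equivalence by its
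filtration and perversity \cite{CRperv}. Proposition \ref{T-tri} is
closely related to Losev's theorem that the Rickard complex realizes
Ringel duality \cite{Los}. Infinite twists are due to Rozansky
\cite{Roz} and Cautis. Induction by splitting a strand, and the
interpretation of the infinite twist as a projection, both come from
\cite[\S 5]{MW}. No result of \cite{MW} is used.

Section \ref{sec:background} states what we need from the literature.
Theorem \ref{thmB} is proved in Section \ref{sec:triangular}. Section
\ref{sec:cabling} treats cabling in Webster's theory, and Section
\ref{sec:knots} deduces Theorem \ref{thmA}.

\section{Background}\label{sec:background}

We work over $\C$, with finite dimensional graded right modules. The
shift $(1)$ lowers internal degrees and acts by $q$ on Grothendieck
groups, and $[1]$ is the homological shift. Elements of $\Hom$ have
degree zero. Functors between derived categories are exact and, apart
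from Koszul duality, commute with $(1)$.

\subsection{Tensor product algebras}

Let $\bla=(\la_1,\dots,\la_h)$ be a list of dominant weights of
$\fsl_n$. The algebra $T^\bla$ is spanned by diagrams, modulo local
relations. A diagram has red strands, which are labeled by the $\la_j$
and do not cross one another, and dotted black strands labeled by simple
roots. It vanishes if a black strand is leftmost at some height.

The labels along one end of a diagram form a {\bf word} $w$, with
idempotent $e_w$. The {\bf type} of $w$ is $\nu=(\nu_1,\dots,\nu_h)$,
where $\nu_j$ is $\la_j$ minus the black letters between the $j$th red
letter and the next red letter, if any. Let $e_\nu$ be the sum of the
$e_w$ of type $\nu$, and let $T^\bla_\mu$ be the summand of $T^\bla$
where $\sum\nu_j=\mu$. For types with the same sum, put
\[\nu\le\nu'\quad\text{if}\quad
\nu_1+\cdots+\nu_j\ge\nu'_1+\cdots+\nu'_j\ \text{ in dominance order for all }j.\]
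Thus moving a black letter leftward past a red one raises the type. The
following facts are from \cite[\S\S4--5]{Web}.

\begin{enumerate}
\item[(T1)] The 2-quantum group acts on $T^\bla$-modules by exact
functors $E_i,F_i$, which are biadjoint up to shift. They add or remove
a black strand at the right. The Grothendieck group is
$V_\bla=V_{\la_1}\otimes\cdots\otimes V_{\la_h}$, for the coproduct
$E_i\mapsto E_i\otimes1+K_i\otimes E_i$,
$F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$. The class $v_w$ of
$e_wT^\bla$ is found by reading $w$, tensoring with a highest weight
vector at each red letter and applying $F_i$ at each black letter $i$.

\item[(T2)] A simple module $L$ has a greatest type $\nu$ with
$Le_\nu\ne0$. The map $L\mapsto Le_\nu$ is a bijection from the simple
modules with greatest type $\nu$ to the simple modules over
$\bigotimes_jT^{\la_j}_{\nu_j}$. Exactly one shift of $L$ is self-dual
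for the duality given by reflecting diagrams.

\item[(T3)] Let $M,M'$ be modules for two lists of weights. Their
{\bf standardization} $\mathbb S(M\boxtimes M')$ is a module for the
concatenated list. It contains $M\otimes M'$, on which diagrams placed
side by side act factorwise. It is spanned by the images of
$M\otimes M'$ under the diagrams which shuffle two words together
without crossing strands of the same word.

\item[(T4)] If $\la_j=\omega_{p_j}$ for all $j$, we write $T^\Bp$ and
$V_\Bp$. The modules then form a highest weight category for the order
above, indexed by the tuples $a$ with $a_j$ a weight of
$\bigwedge^{p_j}\C^n$. Let $L(a)$ be the self-dual simple module with
greatest type $a$, and let $P(a),\Delta(a),\nabla(a)$ be the
corresponding projective, standard and costandard modules. The class of
$\Delta(a)$ is the monomial basis vector $v_a$. The functors $E_i,F_i$
preserve standardly filtered modules and costandardly filtered modules.

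\item[(T5)] Write each $\la_j$ as an ordered sum of fundamental weights,
called its {\bf cable}, and let $\Bp$ be the concatenation of the
cables. Let $e\in T^\Bp$ be the sum of the $e_w$ for words with no black
letter inside a cable. Replacing each red strand by its cable gives an
isomorphism $T^\bla\cong eT^\Bp e$.
\end{enumerate}

\subsection{Webster's homology}

A braid is {\bf positive} if it is a word in the generators $\sigma_i$,
whatever the orientations of its strands. We identify a permutation with
its shortest positive lift. The next facts are from
\cite[\S\S6--7]{Web}.

\begin{enumerate}
\item[(B1)] For a permutation $\sigma$ there is a bimodule $\bra_\sigma$
of diagrams whose red strands trace out $\sigma$. Its relations are
those of $T^\bla$, together with the rule that any strand slides across
a crossing of two red strands. To obtain a spanning set, choose for each
matching of endpoints any one diagram in which no two strands cross
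twice, and add dots at one end in all possible ways.

\item[(B2)] Give red crossings degree $0$, and let
$\BB_\sigma=-\Lotimes\bra_\sigma$ and $\BB_i=\BB_{\sigma_i}$. The
$\BB_i$ are equivalences satisfying the braid relations, so they define
$\BB_\gamma$ for any positive braid $\gamma$. This agrees with
$\BB_\sigma$ for permutations. Each $\BB_i$ sends projectives to
standardly filtered modules. On Grothendieck groups, $\BB_\gamma$
induces the braiding $R_\gamma$, rescaled to fix the tensor product of
the highest weight vectors. In the factors $i,i+1$,
\begin{equation}\label{eq:R}
R_{\sigma_i}(v\otimes v')=
q^{\langle\wt v,\wt v'\rangle-\langle\la_i,\la_{i+1}\rangle}\,v'\otimes v
+\big(\text{terms }u'\otimes u\text{ with }\wt u<\wt v\big).
\end{equation}

\item[(B3)] There is a unique self-dual simple $T_0^{\la,\la^*}$-module
$L_\la$ killed by all $E_i$; all of its words end in a red letter. A cap
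is derived tensor product with a bimodule. The corresponding cup is its
right adjoint shifted by $(D_\la)[-D_\la]$, where
$D_\la=2\langle\la,\rho\rangle$. For a cap at the far right, tensoring
with the reflected bimodule is $M\mapsto\mathbb S(M\boxtimes L_\la)$.
\end{enumerate}

Given a link diagram with the blackboard framing, relabel each downward
strand by the dual weight and compose these functors, using
$\BB_i(\langle\la_i,\la_{i+1}\rangle)$ for a crossing $\sigma_i$. The
cohomology of the result is the invariant $\cK_n(\cL)$
\cite[\S 8]{Web}.

\subsection{Cautis's homology}\label{sec:cautis}

Consider a 2-representation of $\fsl_\ell$ whose weights are the
$\Bp\in[0,n]^\ell$ with $\sum p_i=nk$, where $E_i$ adds $(1,-1)$ to
$(p_i,p_{i+1})$. If $c=p_i-p_{i+1}\ge0$, the {\bf Rickard complex}
$\sT_i$ of \cite{CR} has the term
\[F_i^{(c+t)}E_i^{(t)}(-t)\qquad\text{in homological degree }-t\le0.\]
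If $c\le0$, exchange $E_i$ with $F_i$ and replace $c$ by $-c$. When
$p_i$ or $p_{i+1}$ is $0$ or $n$, only the term $t=0$ survives. When
$p_i=p_{i+1}=1$, the complex is the cone of the counit
$F_iE_i(-1)\to\mathrm{id}$. The $\sT_i$ are invertible up to homotopy,
they satisfy the braid relations, and up to shift we have
\begin{equation}\label{eq:fork}
\sT_j\sT_{j'}F_j\cong F_{j'}\sT_j\sT_{j'}\qquad\text{for }|j-j'|=1;
\end{equation}
see \cite[\S 2.2 and Lem.~5.2]{Cau}. (Our $E_i$ is Cautis's $F_i$ and
conversely. These statements are symmetric under the exchange.)

Let $\ell=2k$. A link diagram with fundamental labels and $k$ cups
defines a complex $\mathsf Z$ of functors on the weight $(0^k,n^k)$, as
follows \cite[\S 7]{Cau}.
\begin{itemize}
\item A strand labeled $\omega_p$, read upward, is an entry $p$. Entries
$0$ and $n$ are placeholders, and are moved by one-term Rickard
complexes.
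\item A cup is $E_i^{(p)}$, taking the entries $(0,n)$ to $(p,n-p)$. The
cap is $F_i^{(p)}$.
\item A crossing $\sigma_i$ is a shift $\sT_i(z)[-z]$, with $z$ fixed in
Section \ref{sec:proof}.
\end{itemize}
On the entries $(0,n)$, the composite $F_i^{(p)}E_i^{(p)}$ is a sum of
shifts of the identity, with multiplicity the balanced quantum binomial
$\binom np_q$, and
\begin{equation}\label{eq:adj}
\Hom(X,F_i^{(p)}Y)\cong\Hom\big(E_i^{(p)}X,\,Y(p(n-p))\big).
\end{equation}

For general labels, replace each component by its cable and insert a
{\bf clasp}. The clasp is the limit of the powers of the full twist on
the cable, formed from the unshifted $\sT_i$. That is, these powers map
to it with cones concentrated in homological degrees tending to
$-\infty$ \cite[Thm.~2.2]{Cau}. It is idempotent and slides along
cables, so a component may carry any positive number of clasps.

Finally, take an object $C$ of weight $(0^k,n^k)$ whose graded
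endomorphism ring is $\C$, and set
$\cH_n^{i,j}(\cL)=H^i\Hom(C,\mathsf ZC(j))$. This is the invariant which
Cautis calls $\cH_-$. It does not depend on the 2-representation; see
\cite[\S 1.4]{Cau} and \cite{Caurigid}.

\subsection{Koszul duality}\label{sec:koszul}

For $\Bp\in[0,n]^\ell$ with $\sum p_i=nk$, let $\Lambda_\Bp$ be the set
of $\ell\times n$ matrices of zeros and ones with row sums $\Bp$ and all
column sums $k$. It indexes the standard modules of two algebras.
\begin{itemize}
\item The rows $a_1,\dots,a_\ell$ of $a\in\Lambda_\Bp$ index a standard
module $\Delta(a)$ over $T_0^\Bp$. We use this algebra only when
$0<p_i<n$ for all $i$. We have $a\le b$ when each upper left corner of
$a$ contains at least as many ones as the same corner of $b$.
\item Let $\check T_\Bp$ be the weight $\Bp$ summand of the tensor
product algebra of $\fsl_\ell$ for $n$ copies of $\omega_k$. The columns
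of $a$, read \emph{from right to left}, index modules
$\dD(a),\check\nabla(a),\dP(a)$ over it. Its highest weight order
compares upper right corners, so it is opposite to $\le$.
\end{itemize}
The symbol $\le$ between matrices always refers to the first order. Let
$\cD_\Bp$ and $\check\cD_\Bp$ be the bounded derived categories of these
two algebras. By (T1), the $\check T_\Bp$-modules form a
2-representation as in Section \ref{sec:cautis}, and we compute $\cH_n$
there.

\begin{theorem}[Beilinson--Ginzburg--Soergel \cite{BGS}, Backelin \cite{Bac}]\label{koszul}
There is a contravariant equivalence
$\Phi\colon\cD_\Bp\to\check\cD_\Bp$ with
\[\Phi L(a)\cong\dP(a),\qquad\Phi\Delta(a)\cong\dD(a),\qquad
\Phi\big(X[i](j)\big)\cong\Phi(X)[-i-j](j).\]
\end{theorem}

This is stated for category $\cO$ in \cite[\S 2.5]{CM}, and we recall
the translation. Modules over $T^\Bp_0$ form a graded lift of a block of
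parabolic category $\cO$ for $\mathfrak{gl}_{nk}$, and the grading is
the Koszul one; see \cite[\S 9]{Web} and \cite[\S\S3,5]{BLW}. The module
$\Delta(a)$ lifts the parabolic Verma module whose $\rho$-shifted
highest weight lists the positions of the ones in each row of $a$, in
decreasing order within a row. The same applies to $\check T_\Bp$. In
terms of permutations, the duality acts on labels by
$x\mapsto x^{-1}w_0$. On matrices, this reverses the columns and then
transposes, which gives the indexing above.

\section{Triangular equivalences}\label{sec:triangular}

\subsection{Rigidity}

For $S\subset\Lambda_\Bp$, let $\langle S\rangle$ be the thick
subcategory of $\cD_\Bp$ generated by the grading shifts of the
$\Delta(a)$ with $a\in S$. Write $X\equiv Y\pmod S$ if $X$ and $Y$ are
isomorphic in the Verdier quotient by $\langle S\rangle$.

The standard modules form a full exceptional collection, dual to the
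costandard modules. Hence any $X$ is an iterated extension of shifted
standard modules, in which $\Delta(a)[x](y)$ {\bf occurs}
$\dim\Hom(X,\nabla(a)[x](y))$ times. Let $\supp X$ be the set of $a$ for
which some shift of $\Delta(a)$ occurs. Then $X\in\langle S\rangle$ if
and only if $\supp X\subset S$. We use the same notation in
$\check\cD_\Bp$. By Theorem \ref{koszul}, $\Phi$ respects the
subcategories $\langle S\rangle$, and thus congruences.

Fix $i$, and let $s=s_i$ exchange rows $i$ and $i+1$. Put
\[U(a)=\{b\in\Lambda_\Bp\mid b>a\},\qquad
d(a)=\min(p_i,p_{i+1})-a_i\cdot a_{i+1},\]
where $a_i\cdot a_{i+1}$ counts the columns in which both rows have a
one.

\begin{definition}
An equivalence $G\colon\cD_\Bp\to\cD_{s\Bp}$ is {\bf triangular} if for
all $a$,
\begin{equation}\label{eq:tri}
G\Delta(a)\equiv\Delta(sa)(-d(a))\pmod{sU(a)}.
\end{equation}
An autoequivalence $\psi$ is {\bf inert} if
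$\psi\Delta(a)\cong\Delta(a)$ for all $a$.
\end{definition}

An inert $\psi$ preserves every $\langle S\rangle$. So if $G$ is
triangular, then $\psi G$ is too.

\begin{lemma}\label{rigid}
If $G$ and $G'$ are triangular, then $G^{-1}G'$ is inert. An inert
autoequivalence fixes each $L(a)$ up to isomorphism.
\end{lemma}
\begin{proof}
We first show that $G\langle U\rangle=\langle sU\rangle$ for every upper
set $U$, by induction on $|U|$. If $a$ is minimal in $U$, then
$U\setminus\{a\}$ is an upper set containing $U(a)$. So the claim for
$U$ follows from the claim for $U\setminus\{a\}$ and \eqref{eq:tri}. The
same holds for $G'$.

Consequently $\psi=G^{-1}G'$ preserves $\langle U(a)\rangle$, and
$\psi\Delta(a)\equiv\Delta(a)\pmod{U(a)}$. Since
$\Ext^*(\Delta(b),\Delta(a)(y))=0$ for $b>a$, the module $\Delta(a)$
lies in the right orthogonal of $\langle U(a)\rangle$. Hence so does
$\psi\Delta(a)$. The quotient functor is fully faithful on the right
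orthogonal, so $\psi\Delta(a)\cong\Delta(a)$.

For the second statement, note that every simple module is a quotient of
a shifted standard module. Thus $X$ has no cohomology in negative
degrees if and only if $\Hom(\Delta(a)[x](y),X)=0$ for all $a,y$ and all
$x>0$. An inert $\psi$ therefore preserves the $t$-structure, and
restricts to an autoequivalence of the module category. It then fixes
the head $L(a)$ of $\Delta(a)$.
\end{proof}

\subsection{Braiding functors}

\begin{proposition}\label{B-tri}
The functor $\BB_i\colon\cD_\Bp\to\cD_{s\Bp}$ is triangular.
\end{proposition}
\begin{proof}
The algebras have finite global dimension, so $\BB_i$ is an equivalence
of bounded derived categories. The exponent in \eqref{eq:R} for $v_b$ is
$-d(b)$, and lowering row $i$ in favor of row $i+1$ raises a matrix.
Thus $R_{\sigma_i}v_b$ is $q^{-d(b)}v_{sb}$ plus a combination of the
$v_{sc}$ with $c>b$. Also, $[P(a)]$ is $v_a$ plus a combination of the
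$v_b$ with $b>a$.

By (B2), $\BB_iP(a)$ has a standard filtration, whose factors can be
read from its class. They are one copy of $\Delta(sa)(-d(a))$, together
with shifts of $\Delta(sb)$ for $b>a$. The $P(b)$ with $b>a$ generate
$\langle U(a)\rangle$, so
$\BB_i\langle U(a)\rangle\subset\langle sU(a)\rangle$. Since
$P(a)\equiv\Delta(a)\pmod{U(a)}$, we obtain \eqref{eq:tri}.
\end{proof}

\subsection{Rickard complexes}

Call a column a {\bf plus} if its entries in rows $i,i+1$ are $(1,0)$,
and a {\bf minus} if they are $(0,1)$. On standard modules, $F_i$ turns
a plus into a minus and $E_i$ does the reverse. Let $\inv(b)$ count the
pairs in which a minus precedes a plus, reading the columns of $b$ from
right to left. Let $a^+$ be obtained from $a$ by making every sign a
plus. If $a$ has $t$ minuses, the coproduct in (T1) gives
\begin{equation}\label{eq:div}
E_i^{(t)}v_a=q^{\inv(sa)}v_{a^+},\qquad
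F_i^{(r)}v_{a^+}=\sum_bq^{-\inv(b)}v_b,
\end{equation}
where $b$ runs over the results of changing $r$ signs of $a^+$. The same
formulas hold with $E_i$ and $F_i$ exchanged, if we let $t$ count the
pluses and replace $a^+$ by the matrix $a^-$ whose signs are all
minuses. The statistic $\inv$ is left unchanged.

\begin{proposition}\label{T-tri}
For all $\Bp\in[0,n]^\ell$ and $a\in\Lambda_\Bp$, we have
\[\sT_i\dD(a)\equiv\dD(sa)(-d(a))[d(a)]\pmod{sU(a)}.\]
\end{proposition}
\begin{proof}
The terms of $\sT_i\dD(a)$ are standardly filtered, with labels
differing from $a$ only by changes of sign.

\emph{The diagonal entry.} Suppose that $c=p_i-p_{i+1}\ge0$; the other
case is symmetric. Then $a$ has $d=d(a)$ minuses. The module
$F_i^{(c+t)}E_i^{(t)}\dD(a)$ is zero for $t>d$. It does not involve
$\dD(sa)$ for $t<d$, since passing from $a$ to $sa$ changes every minus.
For $t=d$ it involves $\dD(sa)$ once, with no shift, by \eqref{eq:div}.
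Thus $\dD(sa)$ occurs exactly once in $\sT_i\dD(a)$, with shift
$(-d)[d]$.

In particular, if $p_i$ or $p_{i+1}$ is $0$ or $n$, then
$\sT_i\dD(a)\cong\dD(sa)$, since no other label is available.

\emph{The support.} It remains to prove the following, which implies
$b\ge a$.
\begin{equation}\tag{$*$}
\text{If }sb\in\supp\sT_i\dD(a),\text{ then }b_i\le a_i;
\text{ equivalently, }b_{i+1}\ge a_{i+1}.
\end{equation}
In words: at a crossing, the row moving right can only go down in
dominance order, and the row moving left can only go up. Let
$(u,v)=(p_i,p_{i+1})$. We prove $(*)$ for all $\ell,i,\Bp$ at once, by
induction on $u+v$, and we ignore grading shifts. If $uv=0$, then $b=a$.

Let $u=v=1$. Then $b\in\{a,sa\}$, so we need only show that
$a\notin\supp\sT_i\dD(a)$ when $a_i<a_{i+1}$. In this case $a$ is below
$sa$ in the highest weight order of $\check T_\Bp$. So $F_iE_i\dD(a)$
has a submodule $\dD(sa)$ with quotient $\dD(a)$, and there are no
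nonzero maps $\dD(sa)\to\dD(a)$. The counit $F_iE_i\dD(a)\to\dD(a)$ is
nonzero, as $E_i\dD(a)\neq 0$. It therefore induces an isomorphism on
this quotient, and its cone is $\dD(sa)[1]$.

Now let $u,v\geq1$ and $u+v\ge3$. We may assume that $p_{i+2}=0$.
Indeed, appending a zero to $\Bp$ changes neither $\check T_\Bp$ nor
$\sT_i$, because no black strand carries the new label. This zero can be
moved to position $i+2$ by functors $\sT_j$ with $j\ge i+2$, which
commute with $\sT_i$ and permute the standard modules.

We need one observation. Suppose that $b'\in\supp X$ has row $j+1$ equal
to zero, and that $b''$ is obtained by moving a single one from row $j$
into that row. Then $b''\in\supp F_jX$. This follows by adjunction,
since $E_j\check\nabla(b'')\cong\check\nabla(b')$ by (T4).

Let $sb\in\supp\sT_i\dD(a)$. Its rows $i,i+1,i+2$ are $(b_{i+1},b_i,0)$.
If $u\ge2$, put $a'=s_{i+1}a$, whose corresponding rows are
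$(a_i,0,a_{i+1})$. Since $\sT_{i+1}\dD(a')\cong\dD(a)$, relation
\eqref{eq:fork} gives, up to shift,
\[F_{i+1}\sT_i\dD(a)\cong\sT_i\sT_{i+1}F_i\dD(a').\]
By the observation, the support of the left side contains a matrix whose
row $i$ is $b_{i+1}$. On the right side, the row $a_{i+1}$ moves left to
position $i$ through crossings with labels $(1,v)$ and $(u-1,v)$. By
induction it can only go up, so $b_{i+1}\ge a_{i+1}$.

If $v\ge2$, we use instead
\[F_i\sT_{i+1}\sT_i\dD(a)\cong\sT_{i+1}\sT_iF_{i+1}\dD(a).\]
The support of $\sT_{i+1}\sT_i\dD(a)$ contains the matrix with rows
$(b_{i+1},0,b_i)$. So the support of the left side contains a matrix
whose row $i+2$ is $b_i$. On the right side, the row $a_i$ moves right
to position $i+2$ through crossings with labels $(u,v-1)$ and $(u,1)$.
By induction $b_i\le a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{koszul} and Proposition \ref{T-tri}, the equivalence
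$G_i=\Phi^{-1}\sT_i\Phi$ is triangular. We claim that
$G_\gamma\cong\BB_\gamma\psi$ with $\psi$ inert, for every positive
braid $\gamma$. If this holds for $\gamma$, then
$G_\gamma G_i\cong\BB_\gamma(\psi G_i)$. The functor $\psi G_i$ is
triangular, so by Proposition \ref{B-tri} and Lemma \ref{rigid} it is
isomorphic to $\BB_i\psi'$ with $\psi'$ inert. The claim follows by
induction on length. Since $\psi L(a)\cong L(a)$, we get
$\Phi\BB_\gamma L(a)\cong\Phi G_\gamma L(a)\cong\sT_\gamma\dP(a)$.
\end{proof}

Applying $\Phi$ to morphism spaces, we conclude that
\begin{equation}\label{eq:hom}
\Hom\big(\BB_\gamma L(a),L(b)[-i](-j)\big)\cong
\Hom\big(\dP(b),\sT_\gamma\dP(a)[-i-j](j)\big).
\end{equation}

\section{Cabling}\label{sec:cabling}

\subsection{Twists}

Fix $\bla$, $\Bp$ and $e$ as in (T5), and write $T=T^\Bp$. On bounded
above derived categories, the functor $\pi M=Me$ has the left adjoint
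$\pi_!N=N\Lotimes_{eTe}eT$, and $\pi\pi_!\cong\mathrm{id}$. We use the
same letters after reordering the cables or the strands within them. For
a positive braid $\beta$ on the strands $\bla$, let $\tilde\beta$ be its
cabling. Let $\tau$ be the product of the half twists on all the cables,
and put $\Omega=\BB_\tau^2$. As usual, $D^{\le x}$ denotes the complexes
with no cohomology above degree $x$.

\begin{lemma}\label{cable}\mbox{}
\begin{enumerate}
\item $\pi\BB_{\tilde\sigma_i}\pi_!\cong\BB_i$.
\item $\BB_\tau\pi_!\cong\pi_!$ and $\pi\BB_\tau\cong\pi$.
\item If $Z\in D^{\le0}$ and $\pi Z=0$, then $\BB_\tau Z\in D^{\le-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota\colon V_\bla\to V_\Bp$ be the tensor product of the
embeddings which match highest weight vectors. By (T1), we have
$\iota v_w=v_{\tilde w}$, where $\tilde w$ is the cabling of the word
$w$. By (T5), $\iota$ therefore preserves the sesquilinear form $\chi$
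for which $\chi(v_w,[M])$ is the graded dimension of $Me_w$.

(1) Cabling diagrams defines a bimodule map
$\bra_{\sigma_i}\to e\bra_{\tilde\sigma_i}e$. Indeed, the relations of
$T^\bla$ hold by (T5), and a black strand slides across a cabled
crossing one red crossing at a time. The map is onto, since the spanning
diagrams (B1) of the target can be chosen to be cablings. By naturality
of the braiding, $\iota R_{\sigma_i}=R_{\tilde\sigma_i}\iota$. Hence
\[\dim_qe_w\bra_{\sigma_i}e_{w'}=\chi(v_{w'},R_{\sigma_i}v_w)
=\chi(v_{\tilde w'},R_{\tilde\sigma_i}v_{\tilde w})
=\dim_qe_{\tilde w}\bra_{\tilde\sigma_i}e_{\tilde w'},\]
and the map is an isomorphism.

(2) Let $\xi\in e\bra_\tau e$ be the sum, over cabled words, of the
diagrams which perform the half twists and have no other crossings or
dots. Black strands slide across red crossings, so $\xi$ commutes with
$T^\bla$. Thus $t\mapsto\xi t$ is a bimodule map $eT\to e\bra_\tau$. It
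is onto by (B1): the strands of each cable are adjacent at the end
marked by $e$, so the spanning diagrams can be chosen to begin with the
half twists. Since $R_\tau$ fixes the highest weight vector of each
cable, $R_\tau\iota=\iota$. So $eT$ and $e\bra_\tau=\BB_\tau(eT)$ have
the same class, and the map is an isomorphism. Reflecting diagrams gives
$\bra_\tau e\cong Te$. These are the two assertions.

(3) Given a matching of endpoints, draw all strands as straight
segments. Position the red endpoints so that the strands of each cable
pass through one point at height $1/2$, and position the black endpoints
generically. After a small perturbation, this is a diagram in which no
two strands cross twice, and which has the form $t\xi t'$. By (B1), we
get $\bra_\tau=T\xi T$. As $\xi=e\xi$, it follows that
$M\otimes_T\bra_\tau=0$ whenever $Me=0$. In particular,
$H^0(\BB_\tau Z)=H^0(Z)\otimes_T\bra_\tau=0$.
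\end{proof}

\begin{proposition}\label{stable}
Let $\beta$ be a positive braid, and let $M,M'$ be modules for the
cablings of its bottom and top. If $2m>i+1$, then
\[\Hom\big(\BB_\beta\pi M,\pi M'[i](j)\big)\cong
\Hom\big(\Omega^m\BB_{\tilde\beta}M,M'[i](j)\big).\]
\end{proposition}
\begin{proof}
For $X\in D^{\le0}$, complete the counit to a triangle
$\pi_!\pi X\to X\to Z$. Then $Z\in D^{\le0}$ and $\pi Z=0$. By parts (2)
and (3) of Lemma \ref{cable}, we have $\Omega^mZ\in D^{\le-2m}$ for all
$m$.

The full twists commute with cabled braids. So for every $m$,
\[\pi\BB_{\tilde\sigma_t}Z\cong\pi\Omega^m\BB_{\tilde\sigma_t}Z
\cong\pi\BB_{\tilde\sigma_t}\Omega^mZ\in D^{\le-2m},\]
which forces $\pi\BB_{\tilde\sigma_t}Z=0$. By part (1), we then have
$\pi\BB_{\tilde\sigma_t}X\cong\BB_t\pi X$. Applying this to one crossing
at a time gives $\pi\BB_{\tilde\beta}M\cong\BB_\beta\pi M$.

Now take $X=\BB_{\tilde\beta}M$. By adjunction, the left side of the
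proposition is $\Hom(\pi_!\pi X,M'[i](j))$. Applying $\Omega^m$ to the
triangle and using part (2), we obtain a triangle
$\pi_!\pi X\to\Omega^mX\to\Omega^mZ$. Its last term has no maps to
$M'[i](j)$ or $M'[i+1](j)$, and the result follows.
\end{proof}

\subsection{Cups}

Let $\bla=(\la_1,\la_1^*,\dots,\la_r,\la_r^*)$. If $\la_j$ has the cable
$(p_1,\dots,p_h)$, give $\la_j^*$ the cable $(n-p_h,\dots,n-p_1)$, so
that the two are joined by nested cups. Let $k$ be the total number of
these cups, so that $\ell=2k$. Let $a_\bla\in\Lambda_\Bp$ be the matrix
whose rows are the lowest weights $(0,\dots,0,1,\dots,1)$ in the cables
of the $\la_j$, and the highest weights $(1,\dots,1,0,\dots,0)$ in the
cables of the $\la_j^*$. Put
\[D=\sum_jD_{\la_j},\qquad
N_\bla=\mathbb S(L_{\la_1}\boxtimes\cdots\boxtimes L_{\la_r}),\]
where we standardize one factor at a time. Note that $D$ is also the sum
of $p(n-p)$ over the $k$ cups.

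The same matrix labels the row of cups in both theories.

\begin{lemma}\label{W-cups}
The module $N_\bla$ is simple and self-dual, and
$N_\bla\cong\pi L(a_\bla)$.
\end{lemma}
\begin{proof}
Every word of $L_\la$ begins and ends with a red letter. A nontrivial
shuffle of two words crosses the last letter of the first with the first
letter of the second, and red strands cannot cross. So by (T3), $N_\bla$
is just $L_{\la_1}\otimes\cdots\otimes L_{\la_r}$ as a vector space. It
is simple, because diagrams placed side by side already act irreducibly.
It is self-dual, because its graded dimension is symmetric. All its
words have type $\nu=(w_0\la_1,\la_1^*,\dots,w_0\la_r,\la_r^*)$. These
weights are extremal, so by (T1) and (T2) there is only one self-dual
simple module with greatest type $\nu$.

The module $\pi L(a_\bla)$ is either zero or self-dual and simple.
Summing the entries of a type over each cable preserves the order and
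sends $a_\bla$ to $\nu$. So all types of $\pi L(a_\bla)$ are at most
$\nu$, and it remains to show that $\nu$ occurs.

Let $M\ne0$ be the part of $L(a_\bla)$ on words whose type sums to
$\nu$. Take the tensor product algebra of each cable in the
corresponding weight from $\nu$. The tensor product $A$ of these
algebras acts on $M$ by diagrams placed side by side. Indeed, a diagram
with a black strand at the far left of one factor either vanishes or
passes through a word whose summed type exceeds $\nu$, so it acts by
zero. The weight spaces involved are one-dimensional, so $A$ has a
single simple module up to shift. By (T5), $e$ gives a nonzero
idempotent of $A$. Hence $Me\neq0$.
\end{proof}

Let $\sCup$ be the functor which Section \ref{sec:cautis} assigns to the
cabled cups, and let $\sCap$ be the functor for their reflection. The
weight $(0^k,n^k)$ has a single standard module $C$. It is projective,
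with graded endomorphism ring $\C$.

\begin{lemma}\label{C-cups}
We have $\sCup\,C\cong\dP(a_\bla)$ and
$\Hom(C,\sCap\,X)\cong\Hom(\dP(a_\bla),X(D))$.
\end{lemma}
\begin{proof}
The module $Q=\sCup\,C$ is projective. Moving a placeholder is an
equivalence, so \eqref{eq:adj} gives
$\Hom(C,\sCap\,X)\cong\Hom(Q,X(D))$. Take $X$ to be a shift of $Q$.
Since $\sCap\,\sCup$ is the identity with multiplicity
$\prod\binom np_q$, the endomorphism ring of $Q$ is $\C$ in degree $0$.
Hence $Q$ is indecomposable.

By \eqref{eq:div}, the labels in a standard filtration of $Q$ are the
matrices $b$ in which the two rows joined by each cup are complementary.
Each occurs once, and $\dD(a_\bla)$ occurs with no shift. For such $b$,
the sum $b_1+\cdots+b_t$ is a fixed multiple of $(1,\dots,1)$ plus the
left-hand rows of the cups which join a row $\le t$ to a row $>t$. This
is least when $b=a_\bla$. So $a_\bla$ is the greatest of these matrices,
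and thus the least in the highest weight order of $\check T_\Bp$.
Therefore $Q\cong\dP(a_\bla)$.
\end{proof}

\section{Knot homology}\label{sec:knots}

\subsection{Positive plats}

The {\bf plat closure} of a braid on $2r$ strands joins the endpoints in
adjacent pairs, by a row of $r$ cups below and a row of $r$ caps above.

\begin{lemma}\label{plat}
Every framed link is the plat closure of a positive braid, with the
blackboard framing.
\end{lemma}
\begin{proof}
Take a blackboard framed diagram made of cups, caps and crossings. A
planar isotopy which rotates a crossing by a quarter turn changes
$\sigma_i^{-1}$ into a positive generator, at the cost of new cups and
caps. So we may assume that all crossings are positive generators. Next,
create each cup at the far left and carry both of its legs to their
original position. They can pass either over or under the intervening
strands, and one of these choices uses only positive generators. In the
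same way, carry each cap to the far right. Finally, pull the cups down
on the left and the caps up on the right. Only planar isotopies and
second Reidemeister moves were used, so the framing is unchanged.
\end{proof}

\subsection{The comparison}\label{sec:proof}

A component labeled by the trivial representation can be deleted in both
theories, so we assume that there is none. Write $\cL$ as the plat
closure of a positive braid $\beta$, with labels $\bla$ at the bottom
and $\bla'$ at the top, and choose a cable for each component. Each
component has as many caps as cups, so $\bla$ and $\bla'$ give the same
number $D$. Let $\cK_\circ$ and $\cH_\circ$ be the homologies of this
diagram computed with the unshifted crossings $\BB_i$ and $\sT_i$.

\begin{theorem}\label{compare}
The spaces $\cK_\circ^{i,j}$ and $\cH_\circ^{-i-j,j}$ are finite
dimensional and dual to each other.
\end{theorem}
\begin{proof}
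By (B3), the row of caps is derived tensor product with the reflection
of $N_{\bla'}$. Its right adjoint sends $\C$ to the dual of $N_{\bla'}$,
which is $N_{\bla'}$ by Lemma \ref{W-cups}. Likewise, the row of cups
sends $\C$ to $N_\bla(D)[-D]$. For fixed $i,j$ and all large $m$, we
therefore have
\begin{align*}
(\cK_\circ^{i,j})^*
&\cong\Hom\big(\BB_\beta N_\bla,\ N_{\bla'}[D-i](-j-D)\big)\\
&\cong\Hom\big(\Omega^m\BB_{\tilde\beta}L(a_\bla),\ L(a_{\bla'})[D-i](-j-D)\big)\\
&\cong\Hom\big(\dP(a_{\bla'}),\ \sT_\tau^{2m}\sT_{\tilde\beta}\dP(a_\bla)[-i-j](j+D)\big)\\
&\cong\Hom\big(C,\ \sCap\,\sT_\tau^{2m}\sT_{\tilde\beta}\,\sCup\,C[-i-j](j)\big).
\end{align*}
The second line uses Lemma \ref{W-cups} and Proposition \ref{stable},
the third is \eqref{eq:hom}, and the fourth is Lemma \ref{C-cups}. The
last space is finite dimensional. The complexes $\sT_\tau^{2m}$ converge
to the product of the clasps on the cables at the top of $\beta$, so for
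large $m$ this space is $\cH_\circ^{-i-j,j}$.
\end{proof}

It remains to restore the shifts at the crossings. Consider a crossing
of $\tilde\beta$ with sign $\epsilon=\pm1$. Let its strands have labels
$\omega_c,\omega_{c'}$, which become $\omega_p,\omega_{p'}$ when read
upward. We normalize $\cH_n$ by assigning to it $\sT_i(z)[-z]$, where
\[z=\langle\omega_p,\omega_{p'}\rangle+\epsilon\,cc'/n .\]
For two upward strands this is the customary $z=\min(p,p')$ of
\cite{QR,MW}, and the other values are those obtained by rotating the
crossing. Any other normalization of the crossings only shifts
$\cH_\circ$ by a different amount, so Theorem \ref{compare} covers it
equally well.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $y$ be the sum of $\langle\la,\mu\rangle$ over the crossings of
$\beta$, with the labels read upward. Then $\cK_n(\cL)=\cK_\circ(y)$. By
bilinearity, the sum of the numbers $z$ over the crossings of
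$\tilde\beta$ is $x=y+\wwr(\cL)$, so $\cH_n(\cL)=\cH_\circ(x)[-x]$.
Theorem \ref{compare} now gives
\[\cK_n^{\,i,\,j+\wwr(\cL)}(\cL)=\cK_\circ^{\,i,\,j+x}
\cong\cH_\circ^{-i-j-x,\,j+x}=\cH_n^{-i-j,\,j}(\cL).\]
The last assertion of the theorem follows from comparisons which do not
depend on \cite{MW}. The theories defined by coherent sheaves, foams and
matrix factorizations are identified with $\cH_n$ in
\cite{Cau,Caurigid,MSV,MY,QR}. The theories defined by category $\cO$
are identified with $\cK_n$ in \cite[\S 9]{Web}.
\end{proof}

\begin{thebibliography}{MOS09}

\bibitem[Bac99]{Bac} E.~Backelin, \emph{Koszul duality for parabolic and
singular category $\cO$}, Represent. Theory \textbf{3} (1999), 139--152.

\bibitem[BGS96]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel,
\emph{Koszul duality patterns in representation theory}, J. Amer. Math.
Soc. \textbf{9} (1996), 473--527.

\bibitem[Bon90]{Bon} A.~Bondal, \emph{Representations of associative
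algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990),
23--42.

\bibitem[BLW17]{BLW} J.~Brundan, I.~Losev and B.~Webster, \emph{Tensor
product categorifications and the super Kazhdan--Lusztig conjecture},
Int. Math. Res. Not. (2017), 6329--6410.

\bibitem[Cau14]{Caurigid} S.~Cautis, \emph{Rigidity in higher
representation theory}, arXiv:1409.0827.

\bibitem[Cau15]{Cau} S.~Cautis, \emph{Clasp technology to knot homology
via the affine Grassmannian}, Math. Ann. \textbf{363} (2015),
1053--1115; arXiv:1207.2074.

\bibitem[CK08]{CK} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via
derived categories of coherent sheaves II, $\fsl_m$ case}, Invent. Math.
\textbf{174} (2008), 165--232.

\bibitem[CR08]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences
for symmetric groups and $\fsl_2$-categorification}, Ann. of Math.
\textbf{167} (2008), 245--298.

\bibitem[CR]{CRperv} J.~Chuang and R.~Rouquier, \emph{Perverse
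equivalences}, preprint.

\bibitem[CM17]{CM} K.~Coulembier and V.~Mazorchuk, \emph{Some
homological properties of category $\cO$. IV}, Forum Math. \textbf{29}
(2017), 1083--1124; arXiv:1509.04391.

\bibitem[Kho00]{Kho} M.~Khovanov, \emph{A categorification of the Jones
polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[KR08]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix
factorizations and link homology}, Fund. Math. \textbf{199} (2008),
1--91.

\bibitem[Los15]{Los} I.~Losev, \emph{Highest weight
$\fsl_2$-categorifications II: structure theory}, Trans. Amer. Math.
Soc. \textbf{367} (2015), 8383--8419; arXiv:1203.5545.

\bibitem[MSV09]{MSV} M.~Mackaay, M.~Sto\v{s}i\'c and P.~Vaz,
\emph{$\fsl(N)$-link homology $(N\ge4)$ using foams and the Kapustin--Li
formula}, Geom. Topol. \textbf{13} (2009), 1075--1128.

\bibitem[MW18]{MW} M.~Mackaay and B.~Webster, \emph{Categorified skew
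Howe duality and comparison of knot homologies}, Adv. Math. \textbf{330}
(2018), 876--945; arXiv:1502.06011.

\bibitem[MY19]{MY} M.~Mackaay and Y.~Yonezawa, \emph{$\fsl_N$-web
categories and categorified skew Howe duality}, J. Pure Appl. Algebra
\textbf{223} (2019), 2173--2229.

\bibitem[MOS09]{MOS} V.~Mazorchuk, S.~Ovsienko and C.~Stroppel,
\emph{Quadratic duals, Koszul dual functors, and applications}, Trans.
Amer. Math. Soc. \textbf{361} (2009), 1129--1172.

\bibitem[MS09]{MS} V.~Mazorchuk and C.~Stroppel, \emph{A combinatorial
approach to functorial quantum $\fsl_k$ knot invariants}, Amer. J. Math.
\textbf{131} (2009), 1679--1713.

\bibitem[QR16]{QR} H.~Queffelec and D.~E.~V.~Rose, \emph{The $\fsl_n$
foam 2-category: a combinatorial formulation of Khovanov--Rozansky
homology via categorical skew Howe duality}, Adv. Math. \textbf{302}
(2016), 1251--1339.

\bibitem[Roz14]{Roz} L.~Rozansky, \emph{An infinite torus braid yields a
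categorified Jones--Wenzl projector}, Fund. Math. \textbf{225} (2014),
305--326.

\bibitem[RH04]{RH} S.~Ryom-Hansen, \emph{Koszul duality of translation
and Zuckerman functors}, J. Lie Theory \textbf{14} (2004), 151--163.

\bibitem[Sus07]{Sus} J.~Sussan, \emph{Category $\cO$ and $\fsl(k)$ link
invariants}, arXiv:math/0701045.

\bibitem[Web17]{Web} B.~Webster, \emph{Knot invariants and higher
representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017),
no.~1191; arXiv:1309.3796.

\bibitem[Wu14]{Wu} H.~Wu, \emph{A colored $\fsl(N)$ homology for links
in $S^3$}, Dissertationes Math. \textbf{499} (2014).

\bibitem[Yon11]{Yon} Y.~Yonezawa, \emph{Quantum $(\fsl_n,\wedge V_n)$
link invariant and matrix factorizations}, Nagoya Math. J. \textbf{204}
(2011), 69--123.

\end{thebibliography}

\end{document}
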